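\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\fQ}{{\mathfrak Q}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\nc}{{\rm nc}}

\begin{document}

\title[Domination of free noncommutative kernels]
{Domination of free noncommutative kernels: a short proof via the Hahn--Banach theorem}
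\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the kernel-dominance theorem of Ball, Marx and Vinnikov, a Positivstellensatz which certifies by means of two completely positive noncommutative kernels that one Hermitian noncommutative kernel is positive where another is strictly positive. The proof uses one similarity transformation, the Hahn--Banach theorem and the Cauchy--Schwarz inequality. It treats arbitrary point sets and coefficient spaces directly, and it does not need the decomposability hypotheses of the original theorem. As by-products we obtain (i) the Arveson extension theorem for noncommutative kernels and (ii) the Jordan decomposition of completely bounded noncommutative kernels on every finite set, with no admissibility condition.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:Intro}

Free noncommutative function theory replaces points by square matrices of all sizes, and requires every construction to be compatible with the maps that intertwine these matrices \cite{KVV}. Positive kernels reached this setting in three stages. A \textbf{positive kernel} in Aronszajn's sense \cite{Aron} attaches an operator $K(z,w)$ to each pair of points so that all the matrices $[K(z_i,z_j)]$ are positive. Barreto, Bhat, Liebscher and Skeide \cite{BBLS} let $K(z,w)$ be a linear map on a $C^*$-algebra, so that on a one-point set one recovers completely positive maps. Ball, Marx and Vinnikov \cite{BMV1} then allowed the points to be matrices, which gives the \textbf{noncommutative (nc) kernels} and the \textbf{completely positive (cp) nc kernels} recalled in Section \ref{S:prelim}. In \cite{BMV3} they study three problems about these objects. We keep their labels.

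\smallskip\noindent
\textbf{Problem A.} (Jordan decomposition.) {\sl Express a given nc kernel as a linear combination of cp nc kernels.}

\smallskip\noindent
\textbf{Problem B.} (Arveson extension.) {\sl Extend a cp nc kernel that acts on an operator system to one that acts on the surrounding $C^*$-algebra.}

\smallskip\noindent
\textbf{Problem C.} (Kernel dominance.) {\sl Let $\fQ$ and $\fS$ be Hermitian nc kernels such that $\fQ(Z,Z)(I)\succ0$ implies $\fS(Z,Z)(I)\succeq0$. On a given set $\Omega$ of points where $\fQ(Z,Z)(I)\succ0$, find cp nc kernels $\Gamma_1,\Gamma_2$ with}
\begin{equation}\label{certificate}
\fS(Z,W)(P)=\Gamma_1(Z,W)\big(\fQ(Z,W)(P)\big)+\Gamma_2(Z,W)(P).
\end{equation}

Our subject is the solution of Problem C, which is Theorem 5.1 of \cite{BMV3} and the most substantial result there. It assumes the implication at all points of the full envelope of $\Omega$, and it assumes that $\fQ$ and $\fS$ have Jordan decompositions on finite sets. Its proof, the only one we know of, refines the cone-separation argument of \cite{BMV2}, which descends from Agler's work \cite{Ag90}. That argument settles the case of a finite set and a finite-dimensional coefficient space, and an inverse-limit theorem of Kurosh supplies the general case.

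We construct the certificate directly. Conjugating $Z$ by $(P+\varepsilon I)^{1/2}$ turns the hypothesis into the statement
\begin{equation}\label{idea}
P\succeq0\ \text{ and }\ \fQ(Z,Z)(P)\succeq0\quad\Longrightarrow\quad\fS(Z,Z)(P)\succeq0 .
\end{equation}
Thus $\fS$ is a positive linear function of the pair $(\fQ(Z,Z)(P),P)$. We encode this function in a single scalar functional and extend that functional positively. The Cauchy--Schwarz inequality then shows that the extension is a cp nc kernel, and its two components are $\Gamma_1$ and $\Gamma_2$. The resulting Theorem \ref{T:dom} contains \cite[Theorem 5.1]{BMV3}. It has no decomposability hypotheses, and it tests positivity only on the similarity envelope of $\Omega$.

The ingredients have precedents. Agler \cite{Ag82} used extension of cp maps to study hereditary positivity. Helton, Klep and McCullough \cite{HKM} recognized domination of linear pencils as complete positivity; see \cite{Zalar} for operator coefficients and \cite{JKLM} for a recent use of cp extension in factorization problems. For formal power series, Kalyuzhny\u{\i}-Verbovetzki\u{\i} and Vinnikov \cite{KV} deduced positivity of a kernel from positivity on the diagonal. Extending a cp map by extending a scalar functional is Arveson's method \cite{Arv}, and it was carried over to cofinal subspaces by Powers (see \cite{Powers} and \cite[Chapter 11]{Schm}). That a cp extension automatically respects intertwinings is observed, for operator systems and finite point sets, in \cite[Theorem 2.3 and Corollary 2.4]{BMV3}. What we add is the reduction of Problem C to \eqref{idea}, and a form of the extension argument that produces the whole kernel in one step. None of the results just mentioned is used in the proofs.

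Section \ref{S:prelim} fixes the terminology. Section \ref{S:factor} proves a factorization theorem for kernels, and Section \ref{S:dom} deduces the dominance theorem from it. These two sections contain the entire proof. Sections \ref{S:Arv} and \ref{S:Jordan} apply the same factorization theorem to Problems B and A.

\section{Preliminaries}\label{S:prelim}

The definitions below are those of \cite{BMV3}. All $C^*$-algebras are unital, and an \textbf{operator system} is a selfadjoint subspace of a $C^*$-algebra that contains the unit. Scalar matrices are regarded as matrices over any such space by way of the unit. We write $X\succ0$ when $X\succeq\delta I$ for some $\delta>0$. Inner products are linear in the first variable.

\subsection{Noncommutative sets}
For a complex vector space $\cV$, let $\cV_\nc=\amalg_{n\ge1}\cV^{n\times n}$. For $\Omega\subset\cV_\nc$ put $\Omega_n=\Omega\cap\cV^{n\times n}$, and let $n_Z$ denote the size of a point $Z$. The \textbf{similarity envelope} $[\Omega]_{\rm sim}$ consists of the points
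\[
\alpha^{-1}(Z_1\oplus\cdots\oplus Z_k)\alpha,\qquad Z_1,\dots,Z_k\in\Omega,
\]
with $\alpha$ an invertible scalar matrix. It is the smallest superset of $\Omega$ closed under direct sums and similarities.

A set is \textbf{full} if it is closed under direct sums and contains $W$ whenever it contains a point $Z$ with $\alpha W=Z\alpha$ for some injective scalar matrix $\alpha$. Full sets are closed under similarities. Hence the \textbf{full envelope} $[\Omega]_{\rm full}$, the smallest full superset of $\Omega$, contains $[\Omega]_{\rm sim}$.

\subsection{Noncommutative kernels}
Let $\bbS$ be an operator system and $\cB$ a $C^*$-algebra. An \textbf{nc kernel} $K\colon\Omega\times\Omega\to\cL(\bbS_\nc,\cB_\nc)$ is a family of bounded linear maps $K(Z,W)\colon\bbS^{n_Z\times n_W}\to\cB^{n_Z\times n_W}$ that \textbf{respects intertwinings}: for $Z,\widetilde Z,W,\widetilde W\in\Omega$ and scalar matrices $\alpha,\beta$ with $\alpha Z=\widetilde Z\alpha$ and $\beta W=\widetilde W\beta$,
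\begin{equation}\label{intertwine}
K(\widetilde Z,\widetilde W)(\alpha P\beta^*)=\alpha\,K(Z,W)(P)\,\beta^*.
\end{equation}
The kernel is \textbf{Hermitian} if $K(Z,W)(P)^*=K(W,Z)(P^*)$.

A \textbf{list} is a finite sequence $\bZ=(Z_1,\dots,Z_k)$ of points of $\Omega$, with repetitions allowed. It determines the map on block matrices
\[
K_\bZ\colon[P_{ij}]\mapsto[K(Z_i,Z_j)(P_{ij})].
\]
We call $K$ \textbf{completely positive} if every $K_\bZ$ is a positive map. Each $K_\bZ$ is then a cp map, because repeating the list produces the ampliations of $K_\bZ$. Finally, \eqref{intertwine} applied to the inclusions of the summands gives
\begin{equation}\label{sums}
K(Z,Z)=K_\bZ\quad\text{whenever } Z=Z_1\oplus\cdots\oplus Z_k\text{ lies in the domain of }K.
\end{equation}

\section{Factoring one kernel through another}\label{S:factor}

\begin{theorem}\label{T:factor}
Let $\Omega\subset\cV_\nc$, let $\cE$ be a Hilbert space, and let
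\[
R\colon\Omega\times\Omega\to\cL(\bbS_\nc,\cB_\nc),\qquad
\fS\colon\Omega\times\Omega\to\cL(\bbS_\nc,\cL(\cE)_\nc)
\]
be Hermitian nc kernels with $R(Z,Z)(I)\succ0$ for all $Z\in\Omega$. Assume that, for every list $\bZ$ and every selfadjoint $P$,
\begin{equation}\label{order}
R_\bZ(P)\succeq0\quad\Longrightarrow\quad\fS_\bZ(P)\succeq0 .
\end{equation}
Then there is a cp nc kernel $\Gamma\colon\Omega\times\Omega\to\cL(\cB_\nc,\cL(\cE)_\nc)$ such that $\fS(Z,W)=\Gamma(Z,W)\circ R(Z,W)$ for all $Z,W\in\Omega$.
\end{theorem}

\begin{proof}
Let $T$ be the set of all pairs $t=(Z_t,y_t)$ with $Z_t\in\Omega$ and $y_t\in\cE^{n_t}$, where $n_t=n_{Z_t}$. Let $\cM(\cB)$ be the space of block matrices $[X_{st}]_{s,t\in T}$ with $X_{st}\in\cB^{n_s\times n_t}$ and only finitely many nonzero blocks. These are finite matrices bordered by zeros, so adjoints and positivity have their usual meaning. Define $\cM(\bbS)$ in the same way, and for $P\in\cM(\bbS)$ put
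\[
\rho(P)=[R(Z_s,Z_t)(P_{st})]_{s,t},\qquad
\sigma(P)=\sum_{s,t}\big\langle\fS(Z_s,Z_t)(P_{st})\,y_t,\,y_s\big\rangle .
\]
If $P$ is selfadjoint, then $\rho(P)\in\cM(\cB)$ is selfadjoint and $\sigma(P)$ is real. By \eqref{order}, $\rho(P)\succeq0$ then implies $\sigma(P)\ge0$.

\smallskip\noindent
\textbf{Step 1: a positive functional $\ell$ on $\cM(\cB)$ with $\ell\circ\rho=\sigma$.}
We use M.~Riesz's extension argument. For selfadjoint $X\in\cM(\cB)$ set
\[
p(X)=\inf\{\sigma(P)\colon P=P^*,\ \rho(P)\succeq X\}.
\]
Choose a finite set $F\subset T$ such that $X$ is supported on $F\times F$, and let $I_F$ be the identity matrix on $F$. The diagonal blocks $R(Z_t,Z_t)(I)$ of $\rho(I_F)$ are strictly positive for $t\in F$, so $\pm X\preceq\rho(cI_F)$ for some $c>0$. Hence $P=cI_F$ competes in the infimum. Every competitor $P$ has $\rho(P+cI_F)\succeq0$, and so $\sigma(P)\ge-\sigma(cI_F)$. Thus $p$ is finite, and it is clearly sublinear.

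The Hahn--Banach theorem gives a real-linear functional $\ell\le p$ on the selfadjoint part of $\cM(\cB)$. If $X\succeq0$, then $\ell(-X)\le p(-X)\le\sigma(0)=0$, so $\ell$ is positive. If $P=P^*$, then $\ell(\pm\rho(P))\le\sigma(\pm P)$, so $\ell(\rho(P))=\sigma(P)$. Extend $\ell$ by complex linearity.

\smallskip\noindent
\textbf{Step 2: definition of $\Gamma$.}
For $Z\in\Omega$, let $\cI_Z$ be the vector space of finitely supported block columns $A=[A_t]_{t\in T}$ of scalar matrices $A_t\in\bbC^{n_t\times n_Z}$ satisfying $A_tZ=Z_tA_t$. Put
\[
\widehat A=\sum_tA_t^*y_t\in\cE^{n_Z}.
\]
The map $A\mapsto\widehat A$ is conjugate-linear. It is onto, since $y$ is the image of the column whose only nonzero block is $I$, in position $(Z,y)$.

Let $A\in\cI_Z$, $B\in\cI_W$ and $P\in\bbS^{n_Z\times n_W}$. Applying \eqref{intertwine} to each block $A_sPB_t^*$ of $APB^*$ gives $\rho(APB^*)=A\,R(Z,W)(P)\,B^*$ and $\sigma(APB^*)=\langle\fS(Z,W)(P)\widehat B,\widehat A\rangle$. Therefore
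\begin{equation}\label{key}
\ell\big(A\,R(Z,W)(P)\,B^*\big)=\big\langle\fS(Z,W)(P)\widehat B,\widehat A\big\rangle .
\end{equation}
Take $W=Z$, $B=A$ and $P=I$. Since $R(Z,Z)(I)\succ0$ and $\ell$ is positive, we get $\ell(AA^*)\le c_Z\|\widehat A\|^2$ with a constant $c_Z$ depending only on $Z$. For any $X\in\cB^{n_Z\times n_W}$, the Cauchy--Schwarz inequality for the positive form $(C,D)\mapsto\ell(CD^*)$ now yields
\begin{equation}\label{CS}
|\ell(AXB^*)|^2\le\ell(AXX^*A^*)\,\ell(BB^*)\le c_Zc_W\|X\|^2\|\widehat A\|^2\|\widehat B\|^2 .
\end{equation}
In particular $\ell(AXB^*)$ vanishes when $\widehat A=0$ or $\widehat B=0$. So it depends on $A$ and $B$ only through $\widehat A$ and $\widehat B$, and it is a bounded sesquilinear form in these vectors. Hence there is a unique operator $\Gamma(Z,W)(X)\in\cL(\cE^{n_W},\cE^{n_Z})$ with
\begin{equation}\label{defGamma}
\big\langle\Gamma(Z,W)(X)\widehat B,\widehat A\big\rangle=\ell(AXB^*)\qquad(A\in\cI_Z,\ B\in\cI_W).
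\end{equation}
The map $\Gamma(Z,W)$ is linear, and it is bounded by \eqref{CS}.

\smallskip\noindent
\textbf{Step 3: properties of $\Gamma$.}
Equation \eqref{key} says that $\Gamma(Z,W)\circ R(Z,W)=\fS(Z,W)$.

Suppose that $\alpha Z=\widetilde Z\alpha$ and $\beta W=\widetilde W\beta$. If $A\in\cI_{\widetilde Z}$, then $A\alpha\in\cI_Z$ and $\widehat{A\alpha}=\alpha^*\widehat A$, and likewise for $B\in\cI_{\widetilde W}$ and $\beta$. So \eqref{defGamma} gives
\[
\big\langle\Gamma(\widetilde Z,\widetilde W)(\alpha X\beta^*)\widehat B,\widehat A\big\rangle
=\ell(A\alpha X\beta^*B^*)
=\big\langle\Gamma(Z,W)(X)\beta^*\widehat B,\alpha^*\widehat A\big\rangle,
\]
which is \eqref{intertwine} for $\Gamma$.

Finally, take a list $(Z_1,\dots,Z_k)$, a matrix $X=[X_{ij}]\succeq0$ and columns $A^{(i)}\in\cI_{Z_i}$. With $A=[A^{(1)}\ \cdots\ A^{(k)}]$ we have
\[
\sum_{i,j}\big\langle\Gamma(Z_i,Z_j)(X_{ij})\widehat{A^{(j)}},\widehat{A^{(i)}}\big\rangle=\ell(AXA^*)\ge0 .
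\]
The vectors $\widehat{A^{(i)}}$ are arbitrary, so $\Gamma$ is cp.
\end{proof}

\section{Problem C: Certificates for kernel dominance}\label{S:dom}

\begin{theorem}\label{T:dom}
Let $\Xi\subset\cV_\nc$ be closed under direct sums and similarities, and let $\cN$ and $\cE$ be arbitrary Hilbert spaces. Let $\fQ\colon\Xi\times\Xi\to\cL(\bbC_\nc,\cL(\cN)_\nc)$ be a Hermitian nc kernel, and put
\[
\bbP_\fQ=\{Z\in\Xi\colon\fQ(Z,Z)(I)\succ0\}.
\]
Let $\Omega$ be any subset of $\bbP_\fQ$, and let $\Omega'=[\Omega]_{\rm sim}\cap\bbP_\fQ$. Suppose that $\fS\colon\Omega'\times\Omega'\to\cL(\bbC_\nc,\cL(\cE)_\nc)$ is a Hermitian nc kernel with
\begin{equation}\label{hyp}
\fS(W,W)(I)\succeq0\quad\text{for all }W\in\Omega'.
\end{equation}
Then there are cp nc kernels
\[
\Gamma_1\colon\Omega\times\Omega\to\cL(\cL(\cN)_\nc,\cL(\cE)_\nc),\qquad
\Gamma_2\colon\Omega\times\Omega\to\cL(\bbC_\nc,\cL(\cE)_\nc)
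\]
for which \eqref{certificate} holds for all $Z,W\in\Omega$ and $P\in\bbC^{n_Z\times n_W}$.
\end{theorem}

\begin{proof}
Take $\bbS=\bbC$ and $\cB=\cL(\cN)\oplus\bbC$, and define
\[
R(Z,W)(P)=\fQ(Z,W)(P)\oplus P\qquad(Z,W\in\Omega).
\]
This is a Hermitian nc kernel with $R(Z,Z)(I)\succ0$. We verify \eqref{order}.

Let $\bZ=(Z_1,\dots,Z_k)$ be a list in $\Omega$ and put $Z=Z_1\oplus\cdots\oplus Z_k$. By \eqref{sums}, $Z\in\Omega'$, and the condition $R_\bZ(P)\succeq0$ means that $P\succeq0$ and $\fQ(Z,Z)(P)\succeq0$. For such $P$ and $\varepsilon>0$ let
\[
\alpha=(P+\varepsilon I)^{1/2},\qquad W=\alpha^{-1}Z\alpha\in[\Omega]_{\rm sim}.
\]
Since $\alpha W=Z\alpha$, \eqref{intertwine} gives
\[
\alpha\,\fQ(W,W)(I)\,\alpha^*=\fQ(Z,Z)(P+\varepsilon I)\succeq\varepsilon\,\fQ(Z,Z)(I)\succ0 .
\]
Hence $W\in\Omega'$, and by \eqref{intertwine} and \eqref{hyp},
\[
\fS(Z,Z)(P+\varepsilon I)=\alpha\,\fS(W,W)(I)\,\alpha^*\succeq0 .
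\]
Letting $\varepsilon\to0$ we obtain $\fS_\bZ(P)=\fS(Z,Z)(P)\succeq0$.

Theorem \ref{T:factor} now provides a cp nc kernel $\Gamma$ with $\fS=\Gamma\circ R$ on $\Omega$. The cp nc kernels
\[
\Gamma_1(Z,W)(X)=\Gamma(Z,W)(X\oplus0),\qquad\Gamma_2(Z,W)(P)=\Gamma(Z,W)(0\oplus P)
\]
satisfy \eqref{certificate}.
\end{proof}

In \cite[Theorem 5.1]{BMV3} the set $\Xi$ is full, and $\fS$ is given and satisfies \eqref{hyp} on the set $[\Omega]_{\rm full}\cap\bbP_\fQ$, which contains $\Omega'$. That theorem therefore follows by restricting $\fS$ to $\Omega'$. Its decomposability hypotheses (iii) and (iv) play no role.

\begin{remark}\label{R:converse}
\textbf{The converse.} Condition \eqref{hyp} is also necessary. Given $W\in\Omega'$, choose an invertible $\alpha$ and a direct sum $Z$ of points of $\Omega$ with $\alpha W=Z\alpha$. The matrix $P=\alpha\alpha^*$ satisfies $P\succeq0$ and $\fQ(Z,Z)(P)=\alpha\fQ(W,W)(I)\alpha^*\succeq0$. If \eqref{certificate} holds on $\Omega$, then \eqref{sums} gives $\alpha\fS(W,W)(I)\alpha^*=\fS(Z,Z)(P)\succeq0$.
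\end{remark}

\begin{remark}\label{R:compare}
\textbf{Comparison with cone separation.} The proof above differs from the one in \cite[Sections 5 and 6.3]{BMV3} in three ways.

\smallskip\noindent
\textbf{(1)} There a functional separates $\fS$ from the cone of kernels of the form \eqref{certificate}, and this cone is first shown to be closed and pointed. Here the functional $\ell$ is itself the certificate, so the cone never appears.

\smallskip\noindent
\textbf{(2)} There the test point is a tuple of multiplication operators on a Hilbert space of nc functions. One must locate this tuple in the full envelope and evaluate $\fQ$ and $\fS$ at it, which is where their Jordan and Kolmogorov decompositions enter. Here the test point is just $\alpha^{-1}Z\alpha$.

\smallskip\noindent
\textbf{(3)} There the solutions of finite-dimensional subproblems are assembled by weak-$*$ compactness and Kurosh's theorem. Here the index set $T$ contains all points and all vectors from the start, so no passage to a limit is required.
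\end{remark}

\section{Problem B: Arveson extension on an arbitrary set}\label{S:Arv}

The following is \cite[Theorem 6.1]{BMV3}. When $\Omega$ is a single $1\times1$ point, it is Arveson's theorem \cite{Arv}.

\begin{theorem}\label{T:Arv}
Let $\bbS$ be an operator system in a $C^*$-algebra $\cA$, let $\cY$ be a Hilbert space, and let $\Omega\subset\cV_\nc$. Every cp nc kernel $K\colon\Omega\times\Omega\to\cL(\bbS_\nc,\cL(\cY)_\nc)$ extends to a cp nc kernel $\Omega\times\Omega\to\cL(\cA_\nc,\cL(\cY)_\nc)$.
\end{theorem}

\begin{proof}
Positive maps on operator systems preserve adjoints. Applied to $K_{(Z,W)}$, this shows that $K$ is Hermitian. Now use Theorem \ref{T:factor} with $\cB=\cA$, $\fS=K$, and $R(Z,W)$ the inclusion of $\bbS^{n_Z\times n_W}$ in $\cA^{n_Z\times n_W}$.
\end{proof}

\section{Problem A: Jordan decomposition on a finite set}\label{S:Jordan}

Problem A is solved in \cite[Theorem 3.5 and Corollary 3.7]{BMV3} for completely bounded kernels on a finite set that is \textbf{admissible}, meaning that the commutant of the direct sum of its points is selfadjoint. The case of $1\times1$ points is due to Bhattacharyya, Dritschel and Todd \cite{BDT}. Admissibility turns out to be unnecessary.

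\begin{theorem}\label{T:Jordan}
Let $\Omega\subset\cV_\nc$ be finite, let $\cA$ be a $C^*$-algebra, and let $K\colon\Omega\times\Omega\to\cL(\cA_\nc,\cL(\cY)_\nc)$ be an nc kernel for which every $K(Z,W)$ is completely bounded. Then $K=K_1-K_2+i(K_3-K_4)$ with cp nc kernels $K_1,\dots,K_4$.
\end{theorem}

\begin{proof}
Let $\cG$ be the finite-dimensional space of functions $g$ on $\Omega$ with $g(Z)\in\bbC^{n_Z\times n_Z}$. For each relation $\alpha Z=\widetilde Z\alpha$ between points of $\Omega$, put $D_\alpha g=\alpha g(Z)-g(\widetilde Z)\alpha$. The common kernel $\cF$ of these maps is the space of scalar nc functions on $\Omega$. Choose a basis $g_1,\dots,g_N$ of $\cG$ whose first $r$ elements span $\cF$.

There are completely bounded maps $\psi_{ij}\colon\cA\to\cL(\cY)$, applied entrywise to matrices, such that
\begin{equation}\label{expand}
K(Z,W)(P)=\sum_{i,j}g_i(Z)\,\psi_{ij}(P)\,g_j(W)^*.
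\end{equation}
Indeed, for the basis of matrix units, \eqref{expand} merely expresses the entries of $K(Z,W)(P)$ in terms of the entries of $P$. A change of basis gives the general case.

Fix $a\in\cA$ and a linear functional $\omega$ on $\cL(\cY)$, and set $c_{ij}=\omega(\psi_{ij}(a))$. In \eqref{intertwine} take $\widetilde W=W$, $\beta=I$ and $P=aE$ with $E$ a scalar matrix. Applying $\omega$ entrywise gives
\[
\sum_{i,j}c_{ij}\,(D_\alpha g_i)\,E\,g_j(W)^*=0\quad\text{for all $W$ and $E$}.
\]
Let $E$ run through the matrix units. Linear independence of the $g_j$ then gives $D_\alpha\big(\sum_ic_{ij}g_i\big)=0$ for every $j$. Thus $\sum_ic_{ij}g_i\in\cF$, and so $\psi_{ij}=0$ for $i>r$. In the same way $\psi_{ij}=0$ for $j>r$.

Hence \eqref{expand} represents $K$ by the single completely bounded map $\Psi=[\psi_{ij}]_{i,j\le r}\colon\cA\to\cL(\cY^r)$. Since $g_1,\dots,g_r\in\cF$, substituting a cp map for $\Psi$ in \eqref{expand} produces a cp nc kernel. It remains to decompose $\Psi$. This is Wittstock's theorem \cite{Witt}, which follows from Theorem \ref{T:Arv} by a Hermitian form of Paulsen's device \cite[Chapter 8]{Paulsen}, as we now recall.

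After taking real and imaginary parts and rescaling, we may assume that $\Psi$ preserves adjoints and is completely contractive. On the operator system of elements $(\lambda1+a)\oplus(\lambda1-a)$ of $\cA\oplus\cA$, where $\lambda\in\bbC$ and $a\in\cA$, consider the map with value $\lambda I+\Psi(a)$. Suppose that $\Lambda\pm X\succeq0$, with $\Lambda$ a scalar matrix and $X$ a matrix over $\cA$. For $\gamma=(\Lambda+\varepsilon I)^{-1/2}$, the matrix $\gamma X\gamma$ is a selfadjoint contraction, and hence so is $\gamma\Psi(X)\gamma$. Thus $\Lambda+\varepsilon I+\Psi(X)\succeq0$ for all $\varepsilon>0$, and the map is cp. By Theorem \ref{T:Arv} it has a cp extension $\Phi$ to $\cA\oplus\cA$, and $\Psi(a)=\Phi(a\oplus0)-\Phi(0\oplus a)$.
\end{proof}

\begin{remark}\label{R:final}
\textbf{Two consequences.} When $\cA=\bbC$, complete boundedness is automatic, so hypotheses (iii) and (iv) of \cite[Theorem 5.1]{BMV3} always hold. Also, let $\cS$ be any unital subalgebra of $\bbC^{M\times M}$, and let $\phi\colon\cA^{M\times M}\to\cL(\cY)^{M\times M}$ be completely bounded with $\phi(\alpha P\beta^*)=\alpha\phi(P)\beta^*$ for $\alpha,\beta\in\cS$. The preceding proof, with $\cG=\bbC^{M\times M}$ and $D_\alpha g=\alpha g-g\alpha$ for $\alpha\in\cS$, writes $\phi$ as a combination of four cp maps with the same module property. So the spectral-factorization hypothesis in \cite[Theorem 3.5]{BMV3} can be dropped.
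\end{remark}

\end{document}
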